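\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\f}{\mathcal{F}}
\newcommand{\fin}{\mathbf{FA}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pbar}{\overline{P}}
\newcommand{\kbar}{\overline{\Bbbk}}
\newcommand{\kz}{\Bbbk_{\mathbf{0}}}
\newcommand{\n}{\mathbf{n}}
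\newcommand{\m}{\mathbf{m}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\operatorname{rk}}

\title[Functors on finite sets over an arbitrary field]{Functors on finite sets over an arbitrary field: projective covers and the quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study representations of $\mathbf{FA}$, the category of finite sets, over a field of any characteristic. We construct the projective covers of the simple objects and calculate composition multiplicities, removing the characteristic zero hypothesis from results of Powell.

We then determine $\mathrm{Ext}^1$ between any two simple objects in terms of modules over the symmetric groups. This gives the quiver of the full transformation monoid $\mathcal{T}_N$ for every $N$ and every field. In characteristic zero the answer is an explicit rule on Young diagrams, which settles an open question recorded by Steinberg.
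\end{abstract}

\maketitle

\section{Introduction}

Let $\f$ be the category of functors from $\fin$, the category of finite sets and all maps, to modules over a commutative ring $\kk$. Evaluating such a functor on $\N=\{1,\ldots,N\}$ gives a representation of the full transformation monoid $\T_N=\fin(\N,\N)$.

Over a field of characteristic zero, the simple objects of $\f$ were classified by Wiltshire-Gordon \cite{WG}, and those of $\kk\T_N$ by Putcha \cite{Pu1}. Powell \cite{Po1} constructed their projective covers, and deduced a Morita equivalence and a formula for composition multiplicities. Recently Li \cite{Li} extended the classification of the simples to all fields; his refinement of the Morita equivalence for $\fin$ is again in characteristic zero. Here we obtain the projective covers and multiplicities over every field. Our main result then determines the quiver of the Morita equivalent category.

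Suppose that $\kk$ is a field of characteristic $p\geq 0$, and write $\Irr_n$ for the set of isomorphism classes of simple $\kk\sym_n$-modules. Let $P$ be the functor $X\mapsto\kk[X]$ and $\pbar\subset P$ the kernel of the augmentation. A $\kk\sym_n$-module $M$ has an associated standard module
\[
\Delta(M)=\kk\mathbf{FI}(\n,-)\otimes_{\sym_n}M,
\]
where $\mathbf{FI}$ denotes injections. The simple objects of $\f$ are the $L(D)$, for $D\in\Irr_n$ and $n\geq0$, where
\[
L(D)=\Delta(D)\quad(D\neq\sgn_n),\qquad L(\sgn_n)=\Lambda^{n-1}(\pbar).
\]
(The conventions for $n\leq1$ are in Section \ref{sect:background}. If $p=2$, then $\sgn_n=\triv_n$.) Choose an idempotent $e_D$ such that $\kk\sym_ne_D$ is the projective cover of $D$, and set $U(D)=\pbar^{\otimes n}e_D$.

\begin{thm}
(Theorem \ref{thm:covers}.) If $D\neq\sgn_n$, the projective cover of $L(D)$ is $U(D)$. The projective cover of $L(\sgn_n)$ is an explicit extension
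\[
0\to U(\sgn_n)\to\PP(\sgn_n)\to U(\sgn_{n-1})\to0.
\]
\end{thm}

For $p=0$ this is \cite[Theorem 6.6]{Po1}. Theorem \ref{thm:mult} recovers the composition factors of a functor from its underlying representations of the symmetric groups, and Corollary \ref{cor:cartan} gives the Cartan matrix.

The description of the quiver needs two definitions. For $E\in\Irr_m$, let $\Theta(E)$ be the cokernel of the map
\[
\Ind_{\sym_m}^{\sym_{m+1}}E\longrightarrow\Ind_{\sym_2\times\sym_{m-1}}^{\sym_{m+1}}\big(\triv_2\boxtimes E|_{\sym_{m-1}}\big)
\]
given by merging two points (see Definition \ref{defn:theta}). A pair $(D,E)$ is \emph{special} if $D=\triv_{m+2}$ and either
\begin{itemize}
\item $p\neq2$, $m\geq2$ and $E=\triv_m$; or
\item $p=2$, $m\geq3$ is odd and $E=\pbar(\m)$, the simple module $D^{(m-1,1)}$.
\end{itemize}

\begin{thm}\label{THM:quiver}
(Theorem \ref{thm:quiver}.) Over any field, for $D\in\Irr_n$ and $E\in\Irr_m$,
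\begin{equation}\label{eqn:quiver}
\Ext^1(L(D),L(E))\cong
\begin{cases}
\kk & D=\sgn_n,\ E=\sgn_{n+1},\\
\Ext^1_{\sym_n}(D,E) & n=m,\ D\neq\sgn_n,\\
\Hom_{\sym_n}(D,\Theta(E)) & n=m+1,\ D\neq\sgn_n,\\
\Ext^1_{\sym_m}(\sgn_m,E) & n=m+1,\ D=\sgn_n,\\
\kk & (D,E)\text{ special},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

Theorem \ref{thm:monoid} deduces the quiver of $\kk\T_N$. That of $\kk\sym_N$ is a full subquiver, so the extension groups of the symmetric groups cannot be eliminated from the answer.

Over $\mathbb{C}$, Putcha \cite{Pu2} found the quiver of $\T_4$ and part of that of $\T_N$, and Ringel \cite{Ri} found the relations for $\T_4$. Steinberg \cite{St} calculated the extensions out of the exterior powers, and stated the determination of the quiver of $\mathbb{C}\T_N$ as an open question. The answer is as follows.

\begin{corollary}\label{COR:zero}
(Corollary \ref{cor:zero}.) Suppose that $p=0$ or $p>N$. The quiver of $\kk\T_N$ has as vertices the partitions of $1,\ldots,N$. Its arrows are:
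\begin{enumerate}
\item one arrow $(1^n)\to(1^{n+1})$, for $1\leq n<N$;
\item one arrow $(m+2)\to(m)$, for $2\leq m\leq N-2$;
\item for $\mu\vdash m$ and $\lambda\vdash m+1$ with $\lambda\neq(1^{m+1})$, a number of arrows $\lambda\to\mu$ equal to
\[
\#\{\nu\vdash m-1\mid\nu\subset\mu,\ \nu\subset\lambda,\ \lambda/\nu\text{ is a horizontal strip}\}-\epsilon,
\]
where $\epsilon=1$ if $\mu\subset\lambda$ and $\epsilon=0$ otherwise.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{THM:quiver} rests on two results valid over any commutative ring. Theorem \ref{thm:two_degrees} shows that $\Ext^*(\Delta(\kk\sym_n),\Delta(M))$ is concentrated in degrees $n-m-1$ and $n-m$, for a $\kk\sym_m$-module $M$. Theorem \ref{thm:degree_two} calculates the $\Ext^1$ group that we need when $n=m+2$.

\begin{remark}\label{rem:lie}
Over $\mathbb{Q}$, Koszul duality (see \cite{Po2}) relates these groups, up to duality and sign twists, to $H_*(\mathrm{Lie}(V);\mathrm{Lie}(V)^{\otimes m})$. The concentration then reflects the homological dimension of a free Lie algebra. The rational case of Theorem \ref{thm:degree_two} corresponds to part of the main theorem of \cite{Po3}, which was conjectured by Gadish and Hainaut \cite{GH}. Those results would give another route to the quiver in characteristic zero, although we have not seen this consequence recorded. Our proofs do not use them, and they also detect the additional arrows in characteristic two.
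\end{remark}

We do not determine the relations of the quiver, nor the higher extension groups in general (see Remark \ref{rem:higher}).

\medskip\noindent
{\bf Organization:} Part \ref{part:ring} contains the homological calculations, over a commutative ring. Part \ref{part:field} applies them over a field to projective covers, composition factors and the quiver, in that order.

\tableofcontents

\part{Homological calculations over a commutative ring}\label{part:ring}

\section{Background}\label{sect:background}

This section fixes notation and relates the tensor powers of $\pbar$ to a resolution of the functor supported on the empty set. Unadorned $\Hom$ and $\Ext$ are taken in $\f$.

\subsection{Standard modules and exterior powers}

For a finite set $X$, the projective $P_X=\kk\fin(X,-)$ corepresents evaluation on $X$. Thus $P_\n=P^{\otimes n}$, with $\sym_n$ acting on the right, and $P_{\mathbf{0}}$ is the constant functor $\kk$. Let $\kbar\subset\kk$ be the subfunctor supported on non-empty sets and let $\kz=\kk/\kbar$. As in \cite{Po1}, we set $\pbar^{\otimes0}=\kbar$.

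A $\kk\sym_m$-module $M$ determines a functor $S\mapsto M(S)$ on sets of cardinality $m$ and their bijections. In these terms,
\[
\Delta(M)(X)=\bigoplus_{S\subset X,\ |S|=m}M(S).
\]
A map $f$ sends $M(S)$ to $M(f(S))$ by transport if $f|_S$ is injective, and to zero otherwise. The functor $\Delta(M)$ is generated by its value $M$ on $\m$.

\begin{notation}
Write $\Delta_n=\Delta(\kk\sym_n)$ and $\E_n^q(F)=\Ext^q(\Delta_n,F)$; the latter is a left $\kk\sym_n$-module. For a $\kk\sym_m$-module $M$, let $M^{\sgn}=\{v\in M\mid gv=\mathrm{sgn}(g)v\text{ for all }g\in\sym_m\}$.
\end{notation}

The module $\E^0_n(F)\subset F(\n)$ consists of the elements killed by all non-injective maps. The functor $\E^0_n$ is right adjoint to the exact functor $\Delta$, so it preserves injectives. Hence, for a $\kk\sym_n$-module $D$, there is a spectral sequence
\begin{equation}\label{eqn:ss}
\Ext^i_{\sym_n}(D,\E^q_n(F))\Longrightarrow\Ext^{i+q}(\Delta(D),F).
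\end{equation}

Set $L_0=\kz$, $L_1=\kbar$ and $L_n=\Lambda^{n-1}(\pbar)$ for $n\geq2$. One has $\Delta(\sgn_n)=\Lambda^n(P)$, and contraction with the augmentation gives short exact sequences
\begin{equation}\label{eqn:koszul}
0\to L_{n+1}\to\Delta(\sgn_n)\to L_n\to0\qquad(n\geq0).
\end{equation}
In particular, $L_n(\mathbf{t})=0$ for $t<n$ and $L_n(\n)=\sgn_n$.

For $n\geq1$ and a pointed set $(X,o)$, the module $L_n(X)$ has a basis, defined up to signs, given by
\begin{equation}\label{eqn:basis}
\omega_S=\bigwedge_{s\in S}([s]-[o]),\qquad S\subset X\setminus\{o\},\quad|S|=n-1.
\end{equation}
A pointed map $f$ sends $\omega_S$ to $\pm\omega_{f(S)}$ if it is injective on $S\cup\{o\}$, and to zero otherwise.

\subsection{Extensions out of $\kz$}

\begin{proposition}\label{prop:ext_k0}
For any $\kk\sym_m$-module $M$, one has $\Ext^*(\kz,\Delta(M))=0$. Moreover, $\Ext^i(\kz,L_m)$ is $\kk$ for $i=m$ and is zero otherwise.
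\end{proposition}

\begin{proof}
Consider the complex $\cdots\to P_{\mathbf{2}}\to P_{\mathbf{1}}\to P_{\mathbf{0}}$, whose differential is the alternating sum of the maps that omit a coordinate. On $X\neq\emptyset$ it is the augmented chain complex of the contractible simplicial set $X^{\bullet+1}$. It is therefore a projective resolution of $\kz$. So $\Ext^*(\kz,F)$ is the cohomology of $F(\mathbf{0})\to F(\mathbf{1})\to\cdots$, with differential the alternating sum over increasing injections.

For $F=\Delta(M)$, use the order to identify each $M(S)$ with $M$. The complex becomes $M\otimes C$, where $C$ has as basis the words $y^{a_0}xy^{a_1}\cdots xy^{a_m}$, the letters $x$ marking $S$. The differential inserts $y$ after the first $i$ letters with sign $(-1)^i$, summed over $i$. Thus $C$ is a tensor product of $m+1$ shifted copies of the contractible complex $\kk\xrightarrow{1}\kk\xrightarrow{0}\kk\xrightarrow{1}\cdots$. This proves the first statement.

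The second is clear for $m=0$, and follows by induction from the first statement and (\ref{eqn:koszul}).
\end{proof}

Form the $n$th tensor power of the complex $P\to\kk$, placed in degrees $1$ and $0$, and twist the action of $\sym_n$ by the sign. This gives an equivariant exact sequence (compare \cite[Proposition 3.7]{Po1})
\begin{equation}\label{eqn:cube}
0\to\pbar^{\otimes n}\to C_n\to\cdots\to C_0\to\kz\otimes\sgn_n\to0,
\qquad C_j=(P_{\mathbf{j}}\boxtimes\sgn_{n-j})\otimes_{\sym_j\times\sym_{n-j}}\kk\sym_n.
\end{equation}
Exactness holds on non-empty sets by the K\"unneth formula and on the empty set by inspection. Write $H_n(F)$ for the cokernel of $\bigoplus_{i\in\n}F(\n\setminus\{i\})\to F(\n)$.

\begin{proposition}\label{prop:four_term}
For $F$ in $\f$ and $n\geq0$, there is an exact sequence of $\kk\sym_n$-modules
\[
0\to\Ext^n(\kz,F)\otimes\sgn_n\to H_n(F)\to\Hom(\pbar^{\otimes n},F)\to\Ext^{n+1}(\kz,F)\otimes\sgn_n\to0,
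\]
in which the middle map is induced by $\pbar^{\otimes n}\subset P_\n$.
\end{proposition}

\begin{proof}
The $C_j$ are projective in $\f$, with $C_n=P_\n$ and $C_{n-1}=\bigoplus_iP_{\n\setminus\{i\}}$. By dimension shifting along (\ref{eqn:cube}), the complex
\[
\Hom(C_{n-1},F)\to\Hom(C_n,F)\to\Hom(\pbar^{\otimes n},F)\to0
\]
has cohomology $\Ext^n(\kz\otimes\sgn_n,F)$ at its second term and $\Ext^{n+1}(\kz\otimes\sgn_n,F)$ at its third. (For $n=0$, take $C_{-1}=0$.)
\end{proof}

\begin{remark}
Morphisms and extensions between tensor powers of $\pbar$ were studied by Powell and Vespa \cite{PV}. What matters here is that both outer terms above are sign-isotypic, for every $F$.
\end{remark}

\section{Extensions between standard modules}

We resolve $\Delta_n$ using the Orlik--Solomon algebra of the braid arrangement. This is an integral form of the Koszul complex for the category of surjections (compare \cite{Po2}).

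\subsection{A projective resolution}

For a finite set $X$, let $A(X)$ be the exterior algebra over $\mathbb{Z}$ on generators $a_{ij}=a_{ji}$, for distinct $i,j\in X$, modulo the relations $a_{ij}a_{jl}+a_{jl}a_{li}+a_{li}a_{ij}=0$. Let $\partial$ be the graded derivation with $\partial a_{ij}=1$.

A partition $\pi$ of $X$ is regarded as the set of its blocks, hence as a quotient of $X$. We write $\sigma\leq\pi$ if $\sigma$ refines $\pi$, and set $\rk\pi=|X|-|\pi|$. We use the following standard facts \cite[Chapter 3]{OT}.
\begin{enumerate}
\item[(A1)] One has $A(X)=\bigoplus_\pi A_\pi$, where $A_\pi$ is spanned by the monomials whose graph has the blocks of $\pi$ as its components. The group $A_\pi$ is free abelian, lies in degree $\rk\pi$, and satisfies $\partial A_\pi\subset\bigoplus_{\sigma<\pi}A_\sigma$.
\item[(A2)] For a partition $\kappa$, multiplication is an isomorphism of complexes $\bigotimes_{B\in\kappa}A(B)\cong\bigoplus_{\pi\leq\kappa}A_\pi$, compatible with the gradings by partitions.
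\item[(A3)] If $|X|\geq2$, then $(A(X),\partial)$ is contractible, a contraction being multiplication by any $a_{ij}$.
\end{enumerate}

\begin{proposition}\label{prop:complex}
The modules $\E_n^*(F)$ are the cohomology of a natural $\sym_n$-equivariant complex with terms
\[
C^q_n(F)=\bigoplus_{\rk\pi=q}\Hom_{\mathbb{Z}}(A_\pi,F(\pi)),
\]
where $\pi$ runs over partitions of $\n$. The differential is induced by $\partial$ and the maps $F(\sigma)\to F(\pi)$ for $\sigma<\pi$.
\end{proposition}

\begin{proof}
For $\sigma\leq\pi$ one has $P_\pi\subset P_\sigma\subset P_\n$, so $\bigoplus_\pi A_\pi\otimes P_\pi$ is a subcomplex of $A(\n)\otimes P_\n$. Evaluated on $X$, it is the direct sum, over maps $f\colon\n\to X$, of the complexes $\bigoplus_{\pi\leq\kappa(f)}A_\pi\otimes\kk$, where $\kappa(f)$ is the partition into fibres. By (A2) and (A3), this summand is contractible unless $f$ is injective, in which case it is $\kk$ in degree zero. We thus have a projective resolution of $\Delta_n$. Apply $\Hom(-,F)$.
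\end{proof}

Write $\n/T$ for the quotient that collapses a subset $T$ to a point. Then $C^0_n(F)=F(\n)$ and $C^1_n(F)=\bigoplus_{\{a,b\}}F(\n/ab)$. Since $\partial(a_{ij}a_{uv})=a_{uv}-a_{ij}$, a family $(z_{ab})$ is a cocycle if and only if any two of its members $z_{ab},z_{cd}$ have the same image in $F(\pi)$, where $\pi$ is the partition generated by the two pairs.

\subsection{Concentration in two degrees}

\begin{thm}\label{thm:two_degrees}
Let $m,n\geq0$ and let $M$ be a $\kk\sym_m$-module.
\begin{enumerate}
\item $\E^q_n(\Delta(M))=0$ unless $q\in\{n-m-1,n-m\}$.
\item $\E^q_n(L_m)=0$ unless $q=n-m$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), one has $\Delta(M)(\pi)=\bigoplus_SM(S)$, where $S$ runs over the sets of $m$ blocks of $\pi$. Let $u(S)\subset\n$ be the union of these blocks. Suppose that $\pi\leq\pi'$. If $S\subset\pi'$, the induced map is the identity on $M(S)$. Otherwise it sends $M(S)$ either to zero or to some $M(S')$ with $u(S')\supsetneq u(S)$.

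Filter $C_n^*(\Delta(M))$ by $|u(S)|$. The associated graded is the direct sum, over sets $S$ of $m$ disjoint non-empty subsets of $\n$, of the complexes
\[
\Hom_{\mathbb{Z}}\Big(\bigoplus_{\pi\supset S}A_\pi,\ M(S)\Big).
\]
Put $Y=\n\setminus u(S)$. By (A2), $\bigoplus_{\pi\supset S}A_\pi\cong A_S\otimes A(Y)$ with differential $\pm1\otimes\partial$, where $A_S$ is the tensor product of the top components of the $A(B)$, for $B\in S$. This is contractible if $|Y|\geq2$. If $|Y|\leq1$, it is concentrated in degree $n-|Y|-m$. This proves (1).

For (2), the cases $m=0$ and $n=0$ are immediate from Proposition \ref{prop:complex}. Otherwise, point each $\pi$ by the block containing $n$ and use the basis (\ref{eqn:basis}). The same argument applies, with $S$ now consisting of $m-1$ subsets and $n\notin u(S)$. Since $n\in Y$, only the terms with $Y=\{n\}$ survive. They lie in degree $(n-1)-(m-1)$.
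\end{proof}

\subsection{Relative degree two}

The following calculation accounts for the special pairs.

\begin{thm}\label{thm:degree_two}
Let $m\geq2$ and let $M$ be a $\kk\sym_m$-module with $M^{\sgn}=0$. Then $\sym_{m+2}$ acts trivially on $\E^1_{m+2}(\Delta(M))$, and
\[
\E^1_{m+2}(\Delta(M))\cong\{v\in M^{\sym_{m-1}}\mid2v\in M^{\sym_m}\}.
\]
\end{thm}

We first put cocycles into a normal form. Set $n=m+2$ and introduce symbols $\alpha,\beta,\gamma$, with transpositions $s=(\alpha\beta)$ and $t=(\beta\gamma)$. For a $3$-subset $T\subset\n$, identify $\n/T$ with $\{\alpha\}\amalg(\n\setminus T)$.

Consider a family $x=(x_T)$ with $x_T\in M(\n/T)$. For a $4$-subset $Q$ and $i\in Q$, let
\[
w_{Q,i}\in M\big(\{\alpha,\beta\}\amalg(\n\setminus Q)\big)
\]
be obtained from $x_{Q\setminus\{i\}}$ by renaming $i$ as $\beta$.

\begin{lemma}\label{lem:normal}
The $\kk\sym_n$-module $\E^1_n(\Delta(M))$ is isomorphic to the module $Z$ of families $x$ such that
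\begin{equation}\label{eqn:cocycle}
w_{Q,c}+w_{Q,d}=s(w_{Q,a}+w_{Q,b})
\end{equation}
for every $4$-subset $Q$ and every enumeration $Q=\{a,b,c,d\}$.
\end{lemma}

\begin{proof}
The summands of $\Delta(M)(\n/ab)$ are indexed by the omitted element of $\n/ab$. Omitting the merged point gives $M(\n\setminus\{a,b\})$. Omitting $c\notin\{a,b\}$ gives a summand that identifies with $M(\n/abc)$.

Now $C^0_n(\Delta(M))=\bigoplus_{\{a,b\}}M(\n\setminus\{a,b\})$, and the differential followed by projection to the summands of the first kind is the identity. So each cohomology class has a unique representative $(z_{ab})$ with only components $z^c_{ab}\in M(\n/abc)$ of the second kind.

The image of such a $z_{ab}$ in $M(\n/abc)$ is $z^c_{ab}$. The cocycle condition for overlapping pairs therefore says that $z^c_{ab}=x_{\{a,b,c\}}$ depends only on $\{a,b,c\}$.

For disjoint pairs, name the blocks $ab$ and $cd$ as $\alpha$ and $\beta$ respectively. Only the components of $z_{ab}$ that omit $c$ or $d$ survive, so its image is $w_{Q,d}+w_{Q,c}$. Likewise, the image of $z_{cd}$ is $s(w_{Q,b}+w_{Q,a})$. This gives (\ref{eqn:cocycle}).
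\end{proof}

Equation (\ref{eqn:cocycle}) can be rewritten as $\sum_{i\in Q}w_{Q,i}=(1+s)(w_{Q,a}+w_{Q,b})$ for all distinct $a,b\in Q$. Hence, for $x\in Z$,
\begin{equation}\label{eqn:y}
y_Q:=(1+s)w_{Q,i}\ \text{ is independent of }i\in Q,\qquad\text{and}\qquad\sum_{i\in Q}w_{Q,i}=2y_Q.
\end{equation}

\begin{lemma}\label{lem:invariant}
For $x\in Z$, the family $(y_Q)$ is invariant: $gy_Q=y_{gQ}$ for all $g\in\sym_n$.
\end{lemma}

\begin{proof}
It suffices to treat transpositions $g$. The result is immediate if both points moved by $g$ lie in $Q$.

Suppose that exactly one does, and let $W$ be the $5$-subset obtained by adding the other to $Q$. We work in $M(\{\alpha,\beta,\gamma\}\amalg(\n\setminus W))$. For distinct $d,e\in W$, let $X_{de}$ and $y_e$ be obtained from $w_{W\setminus\{e\},d}$ and $y_{W\setminus\{e\}}$ by renaming $e$ as $\gamma$. We must show that $y_d=y_e$. By construction and (\ref{eqn:y}),
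\[
X_{ed}=tX_{de},\qquad(1+s)X_{de}=y_e,\qquad\sum_{d\neq e}X_{de}=2y_e.
\]
Thus $y_d=(1+s)tX_{de}$, and summing over $d\neq e$ gives $\sum_{d\neq e}y_d=2(t+st)y_e$. Let $\eta=(1+t+st)(1+s)$, the sum of all six permutations of $\{\alpha,\beta,\gamma\}$. Then, for any $d\neq e$,
\[
\sum_{c\in W}y_c=2(1+t+st)y_e-y_e=2\eta X_{de}-y_e.
\]
Since $\eta X_{de}=\eta X_{ed}$, interchanging $d$ and $e$ gives $y_d=y_e$.

Finally, suppose that $g=(ef)$ with $e,f\notin Q$. Choose $a\in Q$ and write $g=(fa)(ef)(ae)$. Applied successively to $Q$, each factor exchanges a point of the current subset with a point outside it. The previous case therefore applies three times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree_two}]
The map $x\mapsto(y_Q)$ on $Z$ is equivariant. It is also injective. Indeed, if all the $y_Q$ vanish, then each $x_T$ is negated by the transpositions $(\alpha\,i)$, for $i\notin T$. These generate the symmetric group of $\n/T$, so $x_T=0$ by the hypothesis $M^{\sgn}=0$.

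By Lemma \ref{lem:invariant}, it follows that every $x\in Z$ is $\sym_n$-invariant. Invariant families $x$ correspond to elements $v\in M^{\sym_{m-1}}$, with $\alpha$ as the fixed point. For such a family $w_{Q,i}$ is independent of $i$, and (\ref{eqn:cocycle}) says that $2v$ is fixed by a transposition moving $\alpha$. This is equivalent to $2v\in M^{\sym_m}$.
\end{proof}

\part{The structure of $\f$ over a field}\label{part:field}

From now on $\kk$ is a field of characteristic $p\geq0$. We use that every field is a splitting field for the symmetric groups \cite[Theorem 11.5]{Ja}.

\section{The simples and their projective covers}

\subsection{The simple functors}

For $D\in\Irr_n$, set $L(D)=\Delta(D)$ if $D\neq\sgn_n$, and $L(\sgn_n)=L_n$. Thus $L(D)$ is a quotient of $\Delta(D)$, vanishes on $\mathbf{t}$ for $t<n$, and has value $D$ on $\n$. In arbitrary characteristic the following is due to Li \cite{Li}; we include a short proof.

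\begin{proposition}\label{prop:simples}
The $L(D)$ represent the isomorphism classes of simple objects of $\f$, without repetition.
\end{proposition}

\begin{proof}
To prove that $L(D)$ is simple, it suffices to show that a non-zero subfunctor $G$ has $G(\n)\neq0$. This is clear for $L_0$. For $L_n$ with $n\geq1$, take an element of $G(X)$ in which $\omega_S$ has non-zero coefficient, and collapse $X\setminus S$ to the base point.

Now let $D\neq\sgn_n$, so that $D^{\sgn}=0$, and suppose that $G(\n)=0$. Take $x\in G(X)$ with a non-zero component in $D(S)$. Collapsing $X\setminus S$ to one point preserves this component, so we may assume that $|X|=n+1$. Write $x_i$ for the component in $D(X\setminus\{i\})$. The retraction $X\to X\setminus\{j\}$ that sends $j$ to $i$ kills $x$, which gives $x_j=-(ij)x_i$. Hence, for distinct $i,j,l$,
\[
x_i=-(ij)(jl)(li)x_i=-(jl)x_i.
\]
So every $x_i$ is zero, a contradiction.

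Conversely, let $F$ be simple and take $n$ minimal such that $F(\n)\neq0$. A simple submodule $D\subset F(\n)=\E^0_n(F)$ gives a surjection $\Delta(D)\to F$. The only composition factor of $\Delta(D)$ that is non-zero on $\n$ is $L(D)$, so $F\cong L(D)$.
\end{proof}

\begin{corollary}\label{cor:maps_to_simples}
Let $E\in\Irr_m$.
\begin{enumerate}
\item $\Ext^i(\kz,L(E))$ is $\kk$ if $E=\sgn_i$, and is zero otherwise.
\item $\E^0_n(L(E))$ is $E$ if $n=m$, and is zero otherwise.
\item $\Hom(\pbar^{\otimes n},L(E))$ is $E$ if $n=m$ and $E\neq\sgn_m$, is $\sgn_n$ if $E=\sgn_{n+1}$, and is zero otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is Proposition \ref{prop:ext_k0}. In (2), the cases $n\leq m$ are clear. For $n>m$, a non-zero map $\Delta_n\to L(E)$ would be surjective, whereas $\Delta_n(\m)=0$.

Since $L(E)$ is a quotient of $\Delta(E)$, the module $H_n(L(E))$ is $E$ for $n=m$ and is zero otherwise. Statement (3) now follows from (1) and Proposition \ref{prop:four_term}.
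\end{proof}

\subsection{Projective covers}

Recall that $U(D)=\pbar^{\otimes n}e_D$. For $E\in\Irr_n$, the dimension of $e_DE$ is $1$ if $E=D$ and is $0$ otherwise. Abbreviate $e_n=e_{\sgn_n}$, and set $U(\sgn_{-1})=\kz$.

\begin{definition}
For $D\in\Irr_n$ with $D\neq\sgn_n$, set $\PP(D)=U(D)$. Set $\PP(\sgn_0)=\kk$ and, for $n\geq1$, define the following subquotient of $P_\n$:
\[
\PP(\sgn_n)=\big(P\otimes U(\sgn_{n-1})+\pbar^{\otimes n}\big)\big/\,\pbar^{\otimes n}(1-e_n).
\]
\end{definition}

\begin{thm}\label{thm:covers}
For $D\in\Irr_n$, the functor $\PP(D)$ is isomorphic to a direct summand of $P_\n$ and is the projective cover of $L(D)$. There are short exact sequences
\begin{equation}\label{eqn:cover}
0\to U(\sgn_n)\to\PP(\sgn_n)\to U(\sgn_{n-1})\to0\qquad(n\geq0),
\end{equation}
which splice to give the minimal projective resolution of $\kz$.
\end{thm}

\begin{proof}
Let $e\in\kk\sym_n$ be an idempotent that annihilates $\sgn_n$. By Proposition \ref{prop:four_term}, the restriction $\Hom(P_\n,F)\to\Hom(\pbar^{\otimes n}e,F)$ is surjective for every $F$. Taking $F=\pbar^{\otimes n}e$ shows that $\pbar^{\otimes n}e$ is a direct summand of $P_\n$. This applies to $e=e_D$ for $D\neq\sgn_n$, and to $e=1-e_n$.

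A finitely generated projective is the projective cover of $L(D)$ provided that it has a one-dimensional space of maps to $L(D)$ and no non-zero maps to other simples. For $D\neq\sgn_n$, this holds for $U(D)$ by Corollary \ref{cor:maps_to_simples}(3). That result also shows that, for $L$ simple,
\begin{equation}\label{eqn:topU}
\Hom(U(\sgn_j),L)\cong\kk\ \text{ if }L=L_{j+1},\qquad\Hom(U(\sgn_j),L)=0\ \text{ otherwise.}
\end{equation}

The case $D=\sgn_0$ is immediate, so consider $\sgn_n$ with $n\geq1$. By \cite[Proposition 3.10]{Po1}, which holds over any commutative ring, $Q=P\otimes\pbar^{\otimes n-1}$ is a direct summand of $P_\n$. The augmentation on the first factor gives a surjection $Q\to\pbar^{\otimes n-1}$ with kernel $\pbar^{\otimes n}$. The preimage of $U(\sgn_{n-1})$ is
\[
Q'=P\otimes U(\sgn_{n-1})+\pbar^{\otimes n}.
\]
This gives (\ref{eqn:cover}). The quotient $Q/Q'\cong\pbar^{\otimes n-1}(1-e_{n-1})$ is projective, so $Q'$ is a summand of $Q$. The subfunctor $\pbar^{\otimes n}(1-e_n)$ splits off from $P_\n$, hence from $Q'$. Therefore $\PP(\sgn_n)$ is isomorphic to a summand of $P_\n$.

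By (\ref{eqn:cover}) and (\ref{eqn:topU}), $\PP(\sgn_n)$ has a one-dimensional space of maps to $L_n$, and its only other possible simple quotient is $L_{n+1}$. This is excluded because $L_{n+1}(\n)=0$. So $\PP(\sgn_n)$ is the projective cover of $L_n$. It is then also the projective cover of its non-zero quotient $U(\sgn_{n-1})$, which gives minimality.
\end{proof}

\begin{example}
If $p=0$ or $p>n$, then $\Lambda^n(P)$ is projective and is isomorphic to $\PP(\sgn_n)$, as in \cite{Po1}. If $p=2$, then $e_2=1$ and $\PP(\sgn_2)=P\otimes\pbar$.
\end{example}

Over any field, the $P_\n$ have finite length \cite[Corollaries 4.8 and 4.33]{Po1}, so they are finite direct sums of functors $\PP(D)$. These therefore form a set of small projective generators. As in \cite[Theorem 7.10]{Po1}, $\f$ is equivalent to the category of right modules over the full subcategory on the $\PP(D)$. The next two sections calculate the Cartan matrix and the quiver of this subcategory.

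\section{Composition factors}

Let $F$ take finite-dimensional values. The multiplicity of $L(D)$ in $F$ is $[F:L(D)]=\dim\Hom(\PP(D),F)$. The formula of \cite[Theorem 9.5]{Po1} involves the spaces $\sgn_n\otimes_{\sym_n}F(\n)$, which are not exact in $F$ in positive characteristic. We retain the inversion method of \cite[Section 8]{Po1}, but avoid these terms.

Write $[F]$ for the class of $(F(\n))_{n\geq0}$ in $\prod_nG_0(\kk\sym_n)$, the product of the Grothendieck groups. This is a commutative ring under the induction product $\odot$, with unit $[\kz]$. Set $[\triv]=\sum_t[\triv_t]$ and $\W=\sum_t(-1)^t[\sgn_t]$.

\begin{thm}\label{thm:mult}
Write $[F]\odot\W=\sum_Da_D[D]$, summing over $D\in\Irr_n$ for all $n$, and put $a_{\sgn_{-1}}=0$. Then
\[
[F:L(D)]=
\begin{cases}
a_D&D\neq\sgn_n,\\
a_{\sgn_n}+a_{\sgn_{n-1}}&D=\sgn_n.
\end{cases}
\]
\end{thm}

\begin{proof}
One has $[\Delta(M)]=[M]\odot[\triv]$. Hence (\ref{eqn:koszul}) gives
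\[
[L_j]=[\triv]\odot\sum_{t\geq0}(-1)^t[\sgn_{j+t}].
\]
The case $j=0$ shows that $\W$ is inverse to $[\triv]$. So $[\Delta(E)]\odot\W=[E]$ and $[L_j]\odot\W=\sum_t(-1)^t[\sgn_{j+t}]$. This proves the result when $F$ is simple.

Fix $D\in\Irr_n$. Both sides are additive in $F$, and both vanish if $F(\mathbf{t})=0$ for all $t\leq n$. If $F(\mathbf{t})\neq0$, the subfunctor generated by a non-zero element of $F(\mathbf{t})$ has a simple quotient, which is non-zero on $\mathbf{t}$. The result follows by induction on $\sum_{t\leq n}\dim F(\mathbf{t})$.
\end{proof}

Let $\mathbf{FS}$ denote finite sets and surjections. For $D\in\Irr_n$, consider the $\kk\sym_j$-modules $V_j=\sgn_{n-j}\otimes_{\sym_{n-j}}\kk\sym_ne_D$, and set
\[
\Phi(D)=\sum_{j=0}^n(-1)^{n-j}\big[\kk\mathbf{FS}(\mathbf{j},-)\otimes_{\sym_j}V_j\big],\qquad\Phi(\sgn_{-1})=0.
\]
Together with Theorem \ref{thm:mult}, the following gives the Cartan matrix.

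\begin{corollary}\label{cor:cartan}
For $D\neq\sgn_n$, one has $[\PP(D)]\odot\W=\Phi(D)$. Moreover, $[\PP(\sgn_n)]\odot\W=\Phi(\sgn_n)+\Phi(\sgn_{n-1})$.
\end{corollary}

\begin{proof}
In (\ref{eqn:cube}) one has $C_je_D\cong P_{\mathbf{j}}\otimes_{\sym_j}V_j$. Factoring maps through their images gives
\[
[C_je_D]=[\triv]\odot[\kk\mathbf{FS}(\mathbf{j},-)\otimes_{\sym_j}V_j].
\]
So $[U(D)]\odot\W$ is $\Phi(D)$ for $D\neq\sgn_n$, and is $\Phi(\sgn_n)-(-1)^n\W$ for $D=\sgn_n$. The terms in $\W$ cancel in (\ref{eqn:cover}).
\end{proof}

\section{The quiver}

The quiver has a vertex for each simple object, and $\dim\Ext^1(L,L')$ arrows from $L$ to $L'$.

\subsection{Extensions between simple functors}

\begin{definition}\label{defn:theta}
For $E\in\Irr_m$, let $\Theta(E)$ be the cokernel of the $\sym_{m+1}$-equivariant map
\begin{equation}\label{eqn:theta}
\Delta(E)(\mathbf{m+1})\longrightarrow\bigoplus_{\{a,b\}}E\big((\mathbf{m+1})/ab\big)
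\end{equation}
induced by the quotient maps. Its $\{a,b\}$-component is the sum of the transports from the two summands that omit $a$ or $b$. For $m=0$, $\Theta(E)=0$.
\end{definition}

For $m\geq1$, the source and target are the induced modules displayed in the Introduction.

\begin{proposition}\label{prop:standard_simple}
For $D\in\Irr_n$ and $E\in\Irr_m$,
\[
\Ext^1(\Delta(D),L(E))\cong
\begin{cases}
\Ext^1_{\sym_n}(D,E)&n=m,\\
\Hom_{\sym_n}(D,\Theta(E))&n=m+1,\\
\kk&(D,E)\text{ special},\\
0&\text{otherwise.}
\end{cases}
\]
If $n<m$, then $\Ext^i(\Delta(D),L(E))=0$ for all $i$.
\end{proposition}

\begin{proof}
The complex $C^*_n(L(E))$ is zero for $n<m$, and is $E$ in degree zero for $n=m$. These cases follow from (\ref{eqn:ss}).

Suppose that $n>m$. Then $\E^0_n(L(E))=0$ by Corollary \ref{cor:maps_to_simples}, so (\ref{eqn:ss}) gives
\[
\Ext^1(\Delta(D),L(E))\cong\Hom_{\sym_n}(D,\E^1_n(L(E))).
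\]
For $n=m+1$, the term $C^2_n(L(E))$ is zero. Since $\Delta(E)\to L(E)$ is surjective and is bijective on $\m$, it follows that $\E^1_n(L(E))=\Theta(E)$. By Theorem \ref{thm:two_degrees}, $\E^1_n(L(E))$ vanishes for $n\geq m+3$, and also for $n=m+2$ if $E=\sgn_m$.

There remains the case $n=m+2$ and $E\neq\sgn_m$, which forces $m\geq2$. By Theorem \ref{thm:degree_two}, $\sym_n$ acts trivially on $\E^1_n(L(E))$. For $p\neq2$ this space is $E^{\sym_m}$, which gives the first family of special pairs.

For $p=2$ it is $E^{\sym_{m-1}}=\Hom_{\sym_m}(\kk[\m],E)$. A submodule of $\kk[\m]$ containing a non-constant vector contains some $[i]-[j]$, hence contains $\pbar(\m)$. So the only proper non-zero submodules are $\pbar(\m)$ and the constants. If $m$ is even, the former contains the latter, and the only simple quotient is $\triv_m=\sgn_m$, which is excluded. If $m$ is odd, then $\kk[\m]=\triv_m\oplus\pbar(\m)$ with $\pbar(\m)$ simple. This gives the second family.
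\end{proof}

\begin{thm}\label{thm:quiver}
For all $D\in\Irr_n$ and $E\in\Irr_m$, the space $\Ext^1(L(D),L(E))$ is given by (\ref{eqn:quiver}).
\end{thm}

\begin{proof}
For $D\neq\sgn_n$ this is Proposition \ref{prop:standard_simple}. For the remaining case, put $F=L(E)$. The sequence (\ref{eqn:koszul}) gives the long exact sequence
\[
\cdots\to\Ext^i(L_n,F)\to\Ext^i(\Delta(\sgn_n),F)\to\Ext^i(L_{n+1},F)\to\Ext^{i+1}(L_n,F)\to\cdots.
\]

Suppose first that $n\leq m$. Since $\Ext^*(\Delta(\sgn_j),F)=0$ for $j<m$, induction gives $\Ext^i(L_n,F)\cong\Ext^{i+n}(\kz,F)$. By Corollary \ref{cor:maps_to_simples}, this is $\kk$ if $E=\sgn_{n+i}$ and is zero otherwise. Taking $i=1$ settles this range.

In particular, $\Ext^i(L_m,F)=0$ for all $i>0$. The long exact sequence therefore gives
\[
\Ext^1(L_{m+1},F)\cong\Ext^1(\Delta(\sgn_m),F)\cong\Ext^1_{\sym_m}(\sgn_m,E).
\]

Finally, suppose that $n\geq m+2$. Then $\Hom(L_{n+1},F)=0$, so there is an exact sequence
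\[
0\to\Ext^1(L_n,F)\to\Ext^1(\Delta(\sgn_n),F)\to\Ext^1(L_{n+1},F).
\]
For $n\geq m+3$ the middle term vanishes, hence so does the first. For $n=m+2$ the last term is then zero, so the first two are isomorphic. Proposition \ref{prop:standard_simple} completes the proof.
\end{proof}

\subsection{The full transformation monoid}

Fix $N\geq1$. Evaluation on $\N$ is the exact functor $\Hom(P_\N,-)$ from $\f$ to $\kk\T_N$-modules. By the standard theory of such functors (see \cite[\S6.2]{Gr}), the simple $\kk\T_N$-modules are the non-zero $L(D)(\N)$. These correspond to $D\in\Irr_n$ with $1\leq n\leq N$; we call such an $L(D)$ \emph{visible}.

\begin{thm}\label{thm:monoid}
Let $L(D)$ and $L(E)$ be visible. Then
\[
\Ext^1_{\kk\T_N}\big(L(D)(\N),L(E)(\N)\big)\cong
\begin{cases}
\Ext^1(L(D),L(E))&D\neq\sgn_N,\\
\Ext^1(\Delta(\sgn_N),L(E))&D=\sgn_N.
\end{cases}
\]
The right hand side is calculated by Theorem \ref{thm:quiver} and Proposition \ref{prop:standard_simple} respectively.
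\end{thm}

\begin{proof}
Put $G=L(D)$ if $D\neq\sgn_N$, and $G=\Delta(\sgn_N)$ otherwise. In both cases $G(\N)=L(D)(\N)$, and there is a short exact sequence
\[
0\to K\to\PP(D)\to G\to0.
\]
Indeed, a lift of $\PP(D)\to L(D)$ to $G$ is surjective on $\n$, and $G$ is generated by $G(\n)$.

For $1\leq t\leq N$, the functor $P_{\mathbf{t}}$ is a summand of $P_\N$. Hence the projective cover of every visible simple is a summand of $P_\N$. In particular, $\PP(D)(\N)$ is a projective $\kk\T_N$-module.

For $L$ simple, one has $\Hom(K,L)\cong\Ext^1(G,L)$. By Theorem \ref{thm:quiver} and Proposition \ref{prop:standard_simple}, this vanishes unless $L$ is visible. Since $K$ has finite length, there is therefore a surjection $P_\N^{\oplus r}\to K$ for some $r$.

We claim that, for any quotient $J=P_\N^{\oplus r}/J'$ and any visible $L$, evaluation gives an isomorphism
\[
\Hom(J,L)\cong\Hom_{\kk\T_N}(J(\N),L(\N)).
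\]
It is injective because $J(\N)$ generates $J$. Conversely, by Yoneda's lemma, a map $J(\N)\to L(\N)$ arises from a map $\varphi\colon P_\N^{\oplus r}\to L$ that kills $J'(\N)$. The subfunctor $\varphi(J')$ of the simple functor $L$ vanishes on $\N$, so it is zero. This proves the claim.

Apply the claim to $J=K$ and $J=\PP(D)$, with $L=L(E)$. The cokernel of $\Hom(\PP(D),L)\to\Hom(K,L)$ then calculates both extension groups.
\end{proof}

\begin{corollary}\label{cor:zero}
If $p=0$ or $p>N$, the quiver of $\kk\T_N$ is as stated in Corollary \ref{COR:zero}. If $p=0$, the quiver of $\f$ is given by the same rules, applied to all partitions, including the empty one.
\end{corollary}

\begin{proof}
The group algebras concerned are semisimple. So their $\Ext^1$ groups vanish, and $\Delta(\sgn_N)$ is projective. It remains to find the multiplicity of the simple module $S_\lambda$ in $\Theta(S_\mu)$, for $\lambda\neq(1^{m+1})$.

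The kernel of (\ref{eqn:theta}) is $\E^0_{m+1}(\Delta(S_\mu))$. By Corollary \ref{cor:maps_to_simples}(2) and (\ref{eqn:koszul}), it is $\sgn_{m+1}$ if $\mu=(1^m)$ and is zero otherwise. In either case it does not contain $S_\lambda$. The required multiplicity is thus the multiplicity of $S_\lambda$ in the target of (\ref{eqn:theta}) minus that in the source. The branching and Pieri rules give the two terms in the statement.
\end{proof}

\begin{example}
For $N=4$ and $p\notin\{2,3\}$, the arrows are
\begin{gather*}
(1)\to(1^2)\to(1^3)\to(1^4),\qquad(2^2)\to(3)\to(1^2),\\
(2)\leftarrow(4)\to(2,1)\leftarrow(3,1)\to(1^3).
\end{gather*}
The vertex $(2,1^2)$ is isolated.

In general, suppose that $\mu\subset\lambda$ in rule (3). The number of arrows is then one less than the number of removable boxes of $\mu$ outside the column of $\lambda/\mu$. So the number of parallel arrows is unbounded as $N$ grows.
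\end{example}

\begin{remark}\label{rem:higher}
Suppose that $p=0$, and let $D\in\Irr_n$ and $E\in\Irr_m$ with $D\neq\sgn_n$. By (\ref{eqn:ss}) and Theorem \ref{thm:two_degrees}, $\Ext^q(L(D),L(E))$ vanishes unless $q\in\{n-m-1,n-m\}$. Thus the relations of the quiver that start at $L(D)$ lower the degree by two or three. We have not calculated these groups in general. Under the correspondence of Remark \ref{rem:lie}, doing so amounts to calculating the homology studied in \cite{GH,Po3}, which to our knowledge remains open.
\end{remark}

\end{document}
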